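\documentclass[twoside,reqno]{amsart}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\ind}{\mathbf{1}}

\title{On Unique Ergodicity without the Ergodic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the asymptotic coupling criterion for unique ergodicity due to Glatt-Holtz, Mattingly and Richards. The parallelogram law shows that, from almost every starting point, the time averages of a Markov chain have summable variances along the powers of two. This observation replaces both Birkhoff's theorem and the ergodic decomposition. The criterion is obtained in full, on an arbitrary measurable space.
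\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show that no ergodic theorem is needed to pass from asymptotic coupling to the uniqueness of invariant measures. We consider the criterion of Glatt-Holtz, Mattingly and Richards \cite[Theorem 2.1]{GMR}. Roughly, it says that a Markov chain has at most one invariant measure if, after an absolutely continuous change of law, the trajectories from any two points can be made to share their time averages with positive probability. In \cite{GMR} it is applied to five nonlinear stochastic PDEs, and it remains in use; see for instance \cite{BCF}.

The method grew out of work on randomly forced dissipative equations, including \cite{EMS,Hai,Mat}, and was put in abstract form by Hairer, Mattingly and Scheutzow \cite{HMS}. The proof in \cite{GMR}, like those of the related criteria in \cite{HMS,KS}, is short because it rests on three results from ergodic theory. First, the ergodicity of a Markov kernel is transferred to the shift on path space. Next, Birkhoff's theorem identifies the limits of the time averages. Finally, the ergodic decomposition extends uniqueness from ergodic measures to all invariant measures. Scheutzow \cite{Sch}, for a criterion on metric spaces, replaces the decomposition by a reduction to mutually singular invariant measures (see also \cite{Att}). His argument still uses Birkhoff's theorem, together with martingale convergence.

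Our starting point is that one does not have to know in advance that time averages converge. It is enough that they stay close to a \emph{deterministic sequence}, which may depend on the initial point and may oscillate. The coupling forces different initial points to have asymptotically the same sequence, and integration against any invariant measure then identifies its limit. This weaker property of time averages follows from one telescoping sum, given in Lemma~\ref{lem:var}. Apart from that lemma, we use only the Markov property and the monotone and bounded convergence theorems. None of the three results above is invoked or reproved, and we need no mean ergodic theorem, maximal inequality, martingale convergence or compactness.

Several ingredients have a history. The use of absolute continuity to carry almost sure statements about time averages over to the coupling is taken from \cite{HMS,GMR}. The function $q$ in our proof is a relative of the function $\psi_\gamma$ in \cite[Section 2]{Sch}, which is shown there to take the values $0$ and $1$ by martingale convergence. The identity \eqref{eq:par} is a special case of an identity of Ky Fan (see \cite{Web}), and sums of squares over dyadic scales are familiar in ergodic theory \cite{JOR}. Dyadic recursions combined with conditioning are also a standard tool for central limit theorems, as in \cite{PU,Pel}. What we add is the bound of Lemma~\ref{lem:var} and its use in the coupling argument, for which we know of no earlier source.

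The note is organized as follows. Section~\ref{sec:frame} fixes notation and contains the complete proof of the criterion and of the corollary used in applications. Section~\ref{sec:ex} describes what the argument becomes for deterministic maps and for the equations treated in \cite{GMR}.

\section{A Variance Framework for Unique Ergodicity}
\label{sec:frame}

We first recall the definitions, which are those of \cite{GMR} except that the state space need not be Polish. We then state and prove the criterion.

\subsection{Generalities}

Let $P$ be a Markov kernel on a measurable space $H$, and write $P\phi(x)=\int\phi(y)P(x,dy)$ and $\mu P(B)=\int P(x,B)\,\mu(dx)$. An \emph{invariant measure} is a probability measure $\mu$ with $\mu P=\mu$. A measurable set $S$ is \emph{$\mu$-invariant} if $P\ind_S=\ind_S$ $\mu$-a.e., and $\mu$ is \emph{ergodic} if all such sets have measure $0$ or $1$. For a $\mu$-invariant set $S$ and any measurable $B$ we have $\ind_S(x)P(x,B)=P(x,B\cap S)$ for $\mu$-a.e.\ $x$. Integrating this against $\mu$ shows that
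\begin{equation}\label{eq:restrict}
\mu(\,\cdot\mid S)\text{ is an invariant measure whenever $S$ is $\mu$-invariant and }\mu(S)>0.
\end{equation}

Let $\N=\{1,2,\dots\}$ and give $H^\N$ the product $\sigma$-algebra. We denote by $\Prb_x$ the law of the trajectory $u=(u_1,u_2,\dots)$ of the chain which is at $x$ at time zero. This is the measure $\delta_xP^\N$ of \cite{GMR}. We set $\Prb_\mu=\int\Prb_x\,\mu(dx)$ and write $\E_x,\E_\mu$ for the expectations. With $\theta u=(u_2,u_3,\dots)$, the Markov property says that $\theta^nu$ has conditional law $\Prb_{u_n}$ given $u_1,\dots,u_n$. In particular, if $\mu$ is invariant, then under $\Prb_\mu$ each $u_n$ has law $\mu$ and each $\theta^nu$ has law $\Prb_\mu$.

\subsection{Asymptotic Couplings and Unique Ergodicity}

Let $\tilde{\mathcal C}(\Prb_x,\Prb_y)$ be the set of probability measures on $H^\N\times H^\N$ whose first and second marginals are absolutely continuous with respect to $\Prb_x$ and $\Prb_y$ respectively. For a bounded measurable $\phi\colon H\to\RR$, put
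\[
A_n(u)=\frac1n\sum_{k=1}^n\phi(u_k),
\qquad
\bar D_\phi=\Big\{(u,v)\in H^\N\times H^\N:\ \lim_{n\to\infty}\big(A_n(u)-A_n(v)\big)=0\Big\}.
\]
A family $\mathcal G$ of such functions \emph{determines measures} if two probability measures which give the same integral to every $\phi\in\mathcal G$ must be equal.

\begin{theorem}[{\cite[Theorem 2.1]{GMR}}]\label{thm:main}
Let $\mathcal G$ determine measures and let $H_0\subset H$ be measurable. Suppose that for all $u_0,v_0\in H_0$ and $\phi\in\mathcal G$ some $\Gamma\in\tilde{\mathcal C}(\Prb_{u_0},\Prb_{v_0})$ satisfies $\Gamma(\bar D_\phi)>0$. Then at most one ergodic invariant measure gives positive mass to $H_0$. If $H_0=H$, then $P$ has at most one invariant measure, and such a measure is ergodic.
\end{theorem}

\begin{remark}
The idea is to compare the averages over two consecutive blocks of length $n$. Whatever randomness the second block has, once the first is known, makes the two averages differ. Merging them then lowers the second moment. Since a second moment cannot drop below zero, the total randomness over all doublings of $n$ is finite.
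\end{remark}

To make this precise, denote the mean and the variance of $A_n$ under $\Prb_x$ by
\[
m_n(x)=\E_xA_n,\qquad V_n(x)=\E_x\big(A_n-m_n(x)\big)^2 .
\]

\begin{lemma}\label{lem:var}
For every bounded measurable $\phi$ and every invariant measure $\mu$,
\[
\sum_{j=0}^\infty\int V_{2^j}\,d\mu\le4\int\phi^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $B_n=A_n\circ\theta^n$. Then $A_n+B_n=2A_{2n}$ and $\E_\mu B_n^2=\E_\mu A_n^2$, so the parallelogram law gives
\begin{equation}\label{eq:par}
\E_\mu(A_n-B_n)^2=4\big(\E_\mu A_n^2-\E_\mu A_{2n}^2\big).
\end{equation}
Given $u_1,\dots,u_n$, the value of $A_n$ is fixed, while $B_n$ has variance $V_n(u_n)$ by the Markov property. The left side of \eqref{eq:par} is therefore at least $\E_\mu V_n(u_n)=\int V_n\,d\mu$. Summed over $n=1,2,4,\dots$, the right side telescopes to at most $4\E_\mu A_1^2=4\int\phi^2\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
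Let $\mu_1,\mu_2$ be invariant measures. Assume either that $H_0=H$, or that both measures are ergodic and give positive mass to $H_0$. Fix $\phi\in\mathcal G$. By Lemma~\ref{lem:var}, the set $R=\{x:\sum_jV_{2^j}(x)<\infty\}$ has full measure for every invariant measure. For $x\in R$ the series $\sum_j(A_{2^j}-m_{2^j}(x))^2$ has finite $\Prb_x$-expectation, so
\begin{equation}\label{eq:track}
A_{2^j}-m_{2^j}(x)\to0\qquad\Prb_x\text{-a.s.}
\end{equation}
Choose $u_0\in H_0\cap R$ and define
\[
c_j=m_{2^j}(u_0),\qquad
F=\{u\in H^\N:A_{2^j}(u)-c_j\to0\},\qquad
q(x)=\Prb_x(F),\qquad S=\{q=1\}.
\]
By \eqref{eq:track}, for $x\in R$ we have $q(x)=1$ if $m_{2^j}(x)-c_j\to0$, and $q(x)=0$ otherwise. In particular $q(u_0)=1$. If $q(v_0)=0$ for some $v_0\in H_0$, then every $\Gamma\in\tilde{\mathcal C}(\Prb_{u_0},\Prb_{v_0})$ is carried by $F\times F^c$. This set is disjoint from $\bar D_\phi$, contrary to the hypothesis. Hence $H_0\cap R\subset S$.

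We claim that $\mu_i(S)=1$ for $i=1,2$. This is already proved if $H_0=H$. In the other case, $|A_n\circ\theta-A_n|\le\frac2n\sup|\phi|$ gives $\theta^{-1}F=F$, and so $Pq=q$ by the Markov property. Since $q=\ind_S$ on $R$ and $\mu_iP(R)=\mu_i(R)=1$, we get $P\ind_S=Pq=q=\ind_S$ $\mu_i$-a.e. Thus $S$ is $\mu_i$-invariant with $\mu_i(S)\ge\mu_i(H_0)>0$, and the claim follows from the definition of ergodicity.

Consequently $\Prb_{\mu_i}(F)=1$, and bounded convergence yields
\[
\int\phi\,d\mu_i-c_j=\E_{\mu_i}\big(A_{2^j}-c_j\big)\to0,\qquad i=1,2.
\]
The sequence $c_j$ does not depend on $i$, so $\int\phi\,d\mu_1=\int\phi\,d\mu_2$. As $\phi\in\mathcal G$ was arbitrary, $\mu_1=\mu_2$.

Finally, a unique invariant measure $\mu$ is ergodic. Indeed, if $S'$ is $\mu$-invariant with $\mu(S')>0$, then \eqref{eq:restrict} forces $\mu(\,\cdot\mid S')=\mu$, that is, $\mu(S')=1$.
\end{proof}

We next recover the form of the criterion used in practice, \cite[Corollary 2.1]{GMR}. Let $H$ be a Polish space with its Borel $\sigma$-algebra, and let $\tilde\rho$ be a distance on $H$ which need not generate its topology. Write $\mathcal G_{\tilde\rho}$ for the bounded continuous functions that are Lipschitz with respect to $\tilde\rho$, and set $D_{\tilde\rho}=\{(u,v):\tilde\rho(u_n,v_n)\to0\}$.

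\begin{corollary}\label{cor:app}
Assume that $\mathcal G_{\tilde\rho}$ determines measures and that $D_{\tilde\rho}$ and $H_0\subset H$ are measurable. If for all $u_0,v_0\in H_0$ some $\Gamma\in\tilde{\mathcal C}(\Prb_{u_0},\Prb_{v_0})$ satisfies $\Gamma(D_{\tilde\rho})>0$, then the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
If $\phi\in\mathcal G_{\tilde\rho}$ and $(u,v)\in D_{\tilde\rho}$, then $\phi(u_k)-\phi(v_k)$ tends to zero, and so do its averages. Hence $\Gamma(\bar D_\phi)\ge\Gamma(D_{\tilde\rho})>0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
Suppose that, in the setting of Theorem~\ref{thm:main}, every invariant measure gives positive mass to $H_0$, as in \cite[Corollary 2.2]{HMS}. Then uniqueness among all invariant measures again follows without the ergodic decomposition. The proof above shows that $S$ is $\mu$-invariant for every invariant $\mu$. If $\mu(S)<1$, then $\mu(\,\cdot\mid S^c)$ is invariant by \eqref{eq:restrict}. It must therefore give positive mass to $H_0\cap R\subset S$, which is absurd. So $\mu(S)=1$, and the proof ends as before.
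\end{remark}

\section{Examples}
\label{sec:ex}

\subsection{Deterministic Dynamics}

Our first example shows that Lemma~\ref{lem:var} is not an ergodic theorem in another form. Let $P(x,\cdot)=\delta_{Tx}$ for a measurable map $T\colon H\to H$. For these kernels, the convergence of time averages under an invariant measure is the whole content of the theorems of Birkhoff and von Neumann for bounded functions. By contrast $V_n\equiv0$, so Lemma~\ref{lem:var} and \eqref{eq:track} are trivial. When $H_0=H$, the hypothesis of Theorem~\ref{thm:main} says that
\[
\frac1n\sum_{k=1}^n\phi(T^kx)-\frac1n\sum_{k=1}^n\phi(T^ku_0)\to0
\qquad\text{for all }x,u_0\in H\text{ and }\phi\in\mathcal G,
\]
and our proof consists of integrating this relation in $x$. The role of the lemma is to make the same step available for an arbitrary Markov kernel.

\subsection{Nonlinear Stochastic PDEs}

The equations studied in \cite[Section 3]{GMR} are the two-dimensional Navier--Stokes, hydrostatic Navier--Stokes, fractionally dissipative Euler, damped Euler--Voigt and damped sine-Gordon equations. In each case a second solution is steered towards the first by a feedback acting on finitely many forced modes. Girsanov's theorem gives the absolute continuity of its law, and energy estimates give convergence on an event of positive probability. The joint law of the two solutions, sampled at the multiples of a fixed time, is the measure $\Gamma$ in Corollary~\ref{cor:app}.

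We have not changed these constructions, and we refer to \cite{GMR} for the estimates. They produce a coupling for every pair of initial conditions, so only the case $H_0=H$ of Theorem~\ref{thm:main} is needed. In that case the paragraph of our proof concerning the invariance of $S$ can be omitted. Uniqueness then follows from the couplings by Lemma~\ref{lem:var} and bounded convergence, without reference to ergodic measures.

\begin{thebibliography}{GHMR17}

\bibitem[Att26]{Att}
J.-G. Attali.
\newblock One-sided transfer and absorbing structure for Markov kernels.
\newblock arXiv:2601.04900, 2026.

\bibitem[BCF26]{BCF}
F.~Butori, C.~Campolina, and F.~Flandoli.
\newblock Ergodicity for a class of stochastic Hasegawa--Mima equations with dissipation.
\newblock arXiv:2606.00325, 2026.

\bibitem[EMS01]{EMS}
W.~E, J.~C. Mattingly, and Ya.~Sinai.
\newblock Gibbsian dynamics and ergodicity for the stochastically forced Navier--Stokes equation.
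\newblock {\em Comm. Math. Phys.}, 224(1):83--106, 2001.

\bibitem[GHMR17]{GMR}
N.~Glatt-Holtz, J.~C. Mattingly, and G.~Richards.
\newblock On unique ergodicity in nonlinear stochastic partial differential equations.
\newblock {\em J. Stat. Phys.}, 166(3--4):618--649, 2017.
\newblock Numbering follows the arXiv preprint of December 2015.

\bibitem[Hai02]{Hai}
M.~Hairer.
\newblock Exponential mixing properties of stochastic PDEs through asymptotic coupling.
\newblock {\em Probab. Theory Related Fields}, 124(3):345--380, 2002.

\bibitem[HMS11]{HMS}
M.~Hairer, J.~C. Mattingly, and M.~Scheutzow.
\newblock Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations.
\newblock {\em Probab. Theory Related Fields}, 149(1--2):223--259, 2011.

\bibitem[JOR96]{JOR}
R.~L. Jones, I.~V. Ostrovskii, and J.~M. Rosenblatt.
\newblock Square functions in ergodic theory.
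\newblock {\em Ergodic Theory Dynam. Systems}, 16(2):267--305, 1996.

\bibitem[KS18]{KS}
A.~Kulik and M.~Scheutzow.
\newblock Generalized couplings and convergence of transition probabilities.
\newblock {\em Probab. Theory Related Fields}, 171:333--376, 2018.

\bibitem[Mat03]{Mat}
J.~C. Mattingly.
\newblock On recent progress for the stochastic Navier Stokes equations.
\newblock In {\em Journ\'ees \'Equations aux D\'eriv\'ees Partielles}, Exp. No. XI. Univ. Nantes, 2003.

\bibitem[Pel22]{Pel}
M.~Peligrad.
\newblock On the quenched CLT for stationary Markov chains.
\newblock arXiv:2209.03146, 2022.

\bibitem[PU05]{PU}
M.~Peligrad and S.~Utev.
\newblock A new maximal inequality and invariance principle for stationary sequences.
\newblock {\em Ann. Probab.}, 33(2):798--815, 2005.

\bibitem[Sch20]{Sch}
M.~Scheutzow.
\newblock Couplings, generalized couplings and uniqueness of invariant measures.
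\newblock arXiv:2008.11581, 2020.

\bibitem[Web08]{Web}
M.~Weber.
\newblock On an identity of Ky Fan.
\newblock arXiv:0804.1508, 2008.

\end{thebibliography}

\end{document}
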